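\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{conj}{Conjecture}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\BMOA}{\mathrm{BMOA}}
\newcommand{\VMOA}{\mathrm{VMOA}}
\newcommand{\SY}{\mathcal{S}}
\newcommand{\RA}{\mathcal{R}}
\newcommand{\HC}{H^\infty+C(\T)}
\newcommand{\HD}{\mathcal{H}(\ov{\D})}
\newcommand{\Er}{E^{\mathrm{rad}}}
\newcommand{\Et}{E^{\mathrm{tan}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\wind}{wind}
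\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\coker}{coker}
\allowdisplaybreaks

\begin{document}

\title[Fredholmness and spectra of Toeplitz operators on $H^1$]{Fredholmness and spectra of arbitrary bounded Toeplitz operators on $H^1$ and BMOA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Fredholm and the invertible Toeplitz operators on the Hardy space $H^1$ are characterized, with no assumption other than boundedness of the operator. The index is shown to exceed the classical one by the number of points in a certain finite subset of the circle. The spectrum and the essential spectrum are proved to be connected, which extends theorems of Widom and Douglas to $p=1$. For every continuous symbol the essential spectrum is identified as the range of the symbol together with an explicit family of circles. The same results follow on $\BMOA$ and $\VMOA$. The proofs rest on test functions for weighted $\BMOA$ spaces whose weights need be neither radial nor monotone.
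\end{abstract}

\maketitle

\section{Introduction}

Let $\D$ be the unit disk, $\T$ its boundary and $P$ the Riesz projection of $L^2=L^2(\T)$ onto the Hardy space $H^2$. The Toeplitz operator with symbol $a$ is $T_a\colon f\mapsto P(af)$. An operator is Fredholm if its kernel and cokernel have finite dimension, and its index is then $\dim\ker-\dim\coker$. The essential spectrum $\sigma_e(T)$ consists of those $\lambda\in\C$ for which $T-\lambda$ is not Fredholm. The purpose of this paper is to decide, for every Toeplitz operator that is bounded on $H^1$, whether it is Fredholm, and to find its index.

For $1<p<\infty$ the theory is classical, see \cite{BS,Douglas}. If $a\in\HC$, then $T_a$ is Fredholm on $H^p$ precisely when $a$ is invertible in $\HC$, and the index is minus a winding number. For general symbols there is a criterion in terms of a factorization and a Muckenhoupt condition, see \cite{Rochberg} and \cite[Chapter 5]{BS}. Widom \cite{Widom64,Widom66} proved that the spectrum is always connected, and Douglas proved the same for the essential spectrum on $H^2$, see \cite[Chapter 7]{Douglas}.

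On $H^1$ much less has been known. Boundedness was studied by Stegenga \cite{Stegenga} and characterized by Janson, Peetre and Semmes \cite{JPS}: the antianalytic part of the bounded function $a$ must have bounded logarithmic mean oscillation. This excludes jumps \cite{MV}. Virtanen \cite{Virtanen06} obtained the classical Fredholm criterion and index formula for continuous symbols under an additional vanishing condition. Papadimitrakis and Virtanen \cite{PV} extended this to an analogue of $\HC$. In these classes the Hankel operators are compact on $H^1$, which is not the case for all continuous symbols with $T_a$ bounded, see \cite{PV,Virtanen22}. Virtanen had conjectured that the classical criterion nevertheless holds for all such symbols, and Liu and Zhang \cite{LZ} recently gave a counterexample. To our knowledge no criterion has been available to replace the conjectured one, even for continuous symbols.

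Our approach comes from Norrbo's work \cite{Norrbo} on weighted composition operators on the weighted spaces $\BMOA_v$. There the oscillation of a product is split into a local term and a term containing a point evaluation. Test functions adapted to the weight then show that evaluation at $z$ has norm comparable to
\begin{equation}\label{eq:Norrbo}
1+\int_0^{\abs z}\frac{dt}{(1-t)v(t)}
\end{equation}
for a class of essentially radial, almost increasing weights \cite[Lemma 3.4, Corollary 3.5 and Lemma 5.2]{Norrbo}. We show that the Fredholm problem on $H^1$ is a problem about point evaluations on a space $\BMOA_v$ attached to the symbol. This weight is in general neither radial nor monotone. The integral in \eqref{eq:Norrbo} may converge along some radii and diverge along the others, and the radii of the first kind turn out to change the index.

We now fix the notation. Measure on $\T$ is normalized, functions in $L^1$ are identified with their Poisson extensions, and $\chi(z):=z$. We write $A\lesssim B$ if $A\leq CB$, where $C$ may depend on the symbol but not on the points or functions being estimated, and $A\asymp B$ if $A\lesssim B\lesssim A$. For $z\in\D$ let $\sigma_z(w):=(z-w)/(1-\ov zw)$ and
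\[
\norm f_{p,z}:=\norm{f\circ\sigma_z}_{L^p},\qquad \gamma(f,z,p):=\norm{f-f(z)}_{p,z}.
\]
Given $v\colon\D\to(0,\infty)$, the Banach space $\BMOA_v$ consists of the $f\in H^2$ with
\[
\norm f_{*,v}:=\sup_{z\in\D}v(z)\gamma(f,z,2)<\infty ,
\]
and it is normed by $\abs{f(0)}+\norm f_{*,v}$. For $v\equiv1$ this is $\BMOA$, with seminorm $\norm\cdot_*$, and $\VMOA$ is the closure of the polynomials in $\BMOA$. Put
\[
L(z):=\log\frac e{1-\abs z},\qquad \tau(z):=\log L(z),\qquad
\SY:=\{a\in L^\infty: P\ov a\in\BMOA_L\}.
\]
The boundedness theorem mentioned above (\cite{JPS}, see also \cite{PV} and \cite[Theorem 1]{MV}) states that \emph{$T_a$ extends to a bounded operator on $H^1$ if and only if $a\in\SY$}.

The class $\SY$ is contained in $\HC$. An invertible element $a$ of $\HC$ has a unique factorization (Lemma \ref{lem:fact})
\begin{equation}\label{eq:fact}
a=\chi^\kappa h\,\frac{\ov u}{u},\qquad \kappa\in\mathbb Z,\quad h^{\pm1}\in H^\infty,\quad u=e^b,\quad b\in\VMOA,\quad b(0)=0.
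\end{equation}
If $a$ is continuous, then $\kappa=\kappa(a)$ is the winding number $\wind(a)$ about the origin. We define
\[
W(z):=\abs{u(z)}L(z),\qquad
Z(a):=\Big\{\zeta\in\T:\int_0^1\frac{\abs{u(t\zeta)}}{1-t}\,dt<\infty\Big\}.
\]
For a finite set $Z\subset\T$ let $\rho_Z(\zeta):=\max\{0,1-\dist(\zeta,Z)\}$, with $\rho_\emptyset:=0$. The characterization is expressed by the function
\[
\beta(a,Z,\zeta,r):=\frac1{W(r\zeta)}\,\bigg|\int_{\rho_Z(\zeta)}^r\frac{\abs{u(t\zeta)}}{1-t}\,dt\bigg|,\qquad \zeta\in\T,\ 0\leq r<1.
\]

\subsection{Main results}

\begin{thm}\label{thm:main}
For $a\in\SY$ the following are equivalent:
\begin{enumerate}
\item $T_a$ is Fredholm on $H^1$;
\item $T_{\ov a}$ is Fredholm on $\BMOA$, or equivalently on $\VMOA$;
\item $a$ is invertible in $\HC$, the set $Z(a)$ is finite, and
\[
\sup_{\zeta\in\T,\ 0\leq r<1}\beta(a,Z(a),\zeta,r)<\infty;
\]
\item $a$ is invertible in $\HC$, and there are a finite set $Z\subset\T$ and constants $\epsilon,C>0$ such that
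\begin{equation}\label{eq:power}
W(t\zeta)\leq Ce^{-\epsilon\abs{\tau(t)-\tau(r)}}\,W(r\zeta)
\end{equation}
whenever $\zeta\in\T$, $r,t\in[0,1)$ and $t$ lies in the closed interval with endpoints $r$ and $\rho_Z(\zeta)$.
\end{enumerate}
If these conditions hold, then $Z=Z(a)$,
\[
\ind T_a=\#Z(a)-\kappa(a),
\]
and $T_a$ is injective or surjective on $H^1$. Thus $T_a$ is invertible on $H^1$ if and only if \textup{(3)} holds and $\#Z(a)=\kappa(a)$.
\end{thm}

\begin{thm}\label{thm:conn}
The spectrum and the essential spectrum of every bounded Toeplitz operator on $H^1$ are connected.
\end{thm}

For continuous symbols no factorization is needed. Let $a_-:=a-Pa$ and consider the slopes
\[
s(\zeta,t,r):=\frac{a_-(r\zeta)-a_-(t\zeta)}{\tau(r)-\tau(t)},\qquad \zeta\in\T,\ 0\leq t<r<1,
\]
which are bounded if $a\in\SY$, by \eqref{eq:der} below. For $\xi\in\T$ we look at the limits of convergent sequences $s(\zeta_n,t_n,r_n)$ with $t_n\to1$ and $\tau(r_n)-\tau(t_n)\to\infty$.
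\begin{itemize}
\item $\Er_\xi$ is the closed convex hull of the limits with $\zeta_n=\xi$ for all $n$.
\item $\Et_\xi$ is the closed convex hull of the limits with $1-t_n\leq\abs{\zeta_n-\xi}\to0$.
\end{itemize}
Let $O(w,c)$ be the circle that has the segment $[w,w+c]$ as a diameter, with $O(w,0)=\{w\}$.

\begin{thm}\label{thm:cont}
Let $a\in\SY$ be continuous. Then $0\in\Et_\xi$ for all $\xi\in\T$, and on $H^1$
\[
\sigma_e(T_a)=\bigcup_{\xi\in\T}\ \bigcup_{c\in\Er_\xi\cup\Et_\xi}O(a(\xi),c).
\]
For $\lambda\notin\sigma_e(T_a)$ we have $\ind(T_a-\lambda)=N(\lambda)-\wind(a-\lambda)$. Here $N(\lambda)$ is the number of $\xi\in\T$ such that $\lambda$ lies inside $O(a(\xi),c)$ for some, or equivalently every, $c\in\Er_\xi$.
\end{thm}

If $L(z)\gamma(P\ov a,z,2)\to0$ as $\abs z\to1$, or if $a_-$ is bounded, then all the sets $\Er_\xi$ and $\Et_\xi$ equal $\{0\}$. The classical description is then recovered, in agreement with \cite{PV,Virtanen06}. In general the picture is quite different from that for $p>1$. A real continuous symbol may give a disk of nonreal eigenvalues, or an essential spectrum with interior points. A continuous symbol with winding number one may give an invertible operator.

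The paper is organized in the following way. Section \ref{sec:prelim} lists the known results that are used, and provides an isomorphism between $\BMOA$ and $\BMOA_{1/\abs u}$. Section \ref{sec:lemmas} deals with the regularity of the weight. The core of the argument is Section \ref{sec:beta}, where the test functions are constructed and linked to $\beta$. Section \ref{sec:toeplitz} returns to Toeplitz operators, and Section \ref{sec:ex} contains the examples just mentioned. The proofs of the three theorems are assembled in Section \ref{sec:proofs}, which closes with two conjectures.

\section{Preliminaries}\label{sec:prelim}

The following facts are standard. The first three can be found in \cite[Chapter VI]{Garnett} and \cite{Baernstein}.

\begin{enumerate}
\item[(F1)] (John--Nirenberg) For $f\in H^1$ and $1\leq p<\infty$, the quantity $\sup_z\gamma(f,z,p)$ is comparable to $\norm f_*$, with constants depending only on $p$. There is $c_0>0$ such that $\norm{\exp\abs{f-f(z)}}_{1,z}\leq2$ for all $z\in\D$ if $\norm f_*\leq c_0$.
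\item[(F2)] $P\colon L^\infty\to\BMOA$ is bounded, and $P(C(\T))=\VMOA$.
\item[(F3)] $(H^1)^*=\BMOA$ and $\VMOA^*=H^1$ under the pairing that extends the inner product of $H^2$.
\item[(F4)] (Douglas \cite[Chapter 6]{Douglas}) An element $a$ of the Banach algebra $\HC$ is invertible if and only if $\liminf_{\abs z\to1}\abs{a(z)}>0$.
\item[(F5)] (Sarason \cite{Sarason}) If a unimodular function and its complex conjugate both belong to $\HC$, then the function equals $\chi^\kappa e^{i(x+\tilde y)}$. Here $\kappa\in\mathbb Z$, the functions $x,y\in C(\T)$ are real, and $\tilde y$ is the harmonic conjugate of $y$.
\end{enumerate}

The inequality $\abs{f'(0)}\leq\norm{f-f(0)}_{H^1}$, applied to $f\circ\sigma_z$, gives
\begin{equation}\label{eq:der}
(1-\abs z^2)\abs{f'(z)}\leq\gamma(f,z,1),\qquad f\in H^1.
\end{equation}
In particular, $\abs{f(z)}\leq L(z)\norm f_{\BMOA}$.

Let $a\in\SY$. Since $\BMOA_L\subset\VMOA$, (F2) provides $c\in C(\T)$ with $P\ov a=P\ov c$, and then $a-c\in H^\infty$. Hence $\SY\subset\HC$. The identities $T_{ah}=T_aT_h$ and $T_{\ov\chi a}=T_{\ov\chi}T_a$ and the boundedness theorem show that
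\begin{equation}\label{eq:module}
\chi^nha\in\SY,\qquad n\in\mathbb Z,\ h\in H^\infty .
\end{equation}
Testing against polynomials shows that the adjoint of $T_a\colon H^1\to H^1$ is $T_{\ov a}\colon\BMOA\to\BMOA$. By \eqref{eq:module}, $T_{\ov a}$ maps polynomials into $\BMOA_L$. It therefore preserves $\VMOA$, and $T_a$ is the adjoint of this restriction.

\subsection{Antianalytic symbols and weighted BMOA}

Suppose that $k\in H^q$ for all $q<\infty$ and that $g\in L^p$ for some $p>1$. Then $\ov k(g-Pg)$ has only negative frequencies, so
\begin{equation}\label{eq:PP}
P(\ov kPg)=P(\ov kg).
\end{equation}

\begin{lem}\label{lem:proj}
Let $1<p<\infty$, $g\in L^p$ and $g_0\in H^p$. Then
\[
\gamma(Pg,z,p)\leq C_p\norm{g-\ov{g_0}}_{p,z},\qquad z\in\D.
\]
In particular, if $(p,q)=(\frac32,2)$ or $(p,q)=(2,3)$, then for $k\in H^6$ and $f\in H^q$
\begin{equation}\label{eq:proj}
\gamma(T_{\ov k}f,z,p)\leq C_p\norm k_{6,z}\,\gamma(f,z,q).
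\end{equation}
\end{lem}

\begin{proof}
The function $(g-\ov{g_0})\circ\sigma_z$ is the sum of $(Pg)\circ\sigma_z$ and the complex conjugate of an $H^p$ function. Its projection onto the strictly positive frequencies is therefore $(Pg)\circ\sigma_z-(Pg)(z)$, and the theorem of M. Riesz gives the first estimate. For the second, take $g=\ov kf$ and $\ov{g_0}=\ov kf(z)$, and apply H\"older's inequality.
\end{proof}

\begin{lem}\label{lem:exp}
Let $b\in\VMOA$, $u=e^b$ and $1\leq p<\infty$. Then
\[
K_p(b):=\sup_{z\in\D}\max\big\{\norm{u/u(z)}_{p,z},\ \norm{u(z)/u}_{p,z}\big\}<\infty ,
\]
and $K_p$ is locally bounded on $\VMOA$. In particular, $u^{\pm1}\in H^p$.
\end{lem}

\begin{proof}
Choose a polynomial $q$ with $\norm{b-q}_*<c_0/p$. The functions $\abs{u/u(z)}^{\pm1}$ are at most $e^{2\norm q_\infty}\exp\abs{(b-q)-(b-q)(z)}$, so (F1) gives $K_p(b)\leq2e^{2\norm q_\infty}$. The same $q$ works in a neighbourhood of $b$. Finally, $u^{\pm1}$ are outer functions with boundary values in $L^p$.
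\end{proof}

\begin{prop}\label{prop:iso}
Let $b\in\VMOA$, $u=e^b$ and $v=1/\abs u$. Then $T_{\ov u}$ is an isomorphism of $\BMOA$ onto $\BMOA_v$, with inverse $T_{1/\ov u}$.
\end{prop}

\begin{proof}
By \eqref{eq:proj} and Lemma \ref{lem:exp},
\[
v(z)\gamma(T_{\ov u}f,z,2)\lesssim\gamma(f,z,3),\qquad
\gamma(T_{1/\ov u}G,z,\tfrac32)\lesssim v(z)\gamma(G,z,2).
\]
The values of $T_{\ov u}f$ and $T_{1/\ov u}G$ at the origin are bounded by $\norm u_{H^2}\norm f_{H^2}$ and $\norm{1/u}_{H^2}\norm G_{H^2}$. So both operators are bounded by (F1), and they are inverse to each other by \eqref{eq:PP}.
\end{proof}

\subsection{Factorization of the symbol}

The next lemma is a reformulation of Sarason's theorem.

\begin{lem}\label{lem:fact}
Every invertible $a\in\HC$ has exactly one factorization \eqref{eq:fact}. If $g\in\HC$, then replacing $a$ by $ae^g$ leaves $\kappa$ unchanged and replaces $b$ by $b+P\ov g-(P\ov g)(0)$.
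\end{lem}

\begin{proof}
Let $h_0$ be the outer function with modulus $\abs a$. It is invertible in $H^\infty$, and (F5) gives $a/h_0=\chi^\kappa e^{i\varphi}$, where $\varphi$ is real and $P\varphi\in\VMOA$. With $b=-i(P\varphi-\varphi(0))$ we have $i\varphi=i\varphi(0)+\ov b-b$, which proves existence.

For uniqueness, divide two factorizations to get $\chi^\kappa h\ov u/u=1$, where we may assume $\kappa\geq0$. Then $1/\ov u=\chi^\kappa h/u\in H^2$, so $u$ is constant. Hence $b=0$, $\kappa=0$ and $h=1$.

Finally, $b_1:=P\ov g-(P\ov g)(0)$ belongs to $\VMOA$, and $g=Pg+\ov{b_1}$. Thus $e^g=e^{Pg+b_1}e^{\ov{b_1}-b_1}$, and the analytic function $Pg+b_1$ has the bounded real part $\Re g$.
\end{proof}

A continuous function without zeros has the form $\chi^{\wind(a)}e^g$ with $g\in C(\T)$. So for such a function $\kappa(a)=\wind(a)$, as claimed in the introduction.

\section{Two lemmas on the weight}\label{sec:lemmas}

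In this section and the next, $a\in\SY$ is invertible in $\HC$ and is factored as in \eqref{eq:fact}. We put $v:=1/\abs u$ and $A_\kappa:=P(\chi^\kappa\ov a)$. By \eqref{eq:module}, $A_\kappa\in\BMOA_L$. Let $d(z,w):=\operatorname{artanh}\abs{\sigma_z(w)}$ be the hyperbolic distance, whose line element is $\abs{dz}/(1-\abs z^2)$.

\begin{lem}\label{lem:reg}
Let $M:=C_{3/2}K_6(b)\norm{1/a}_\infty\norm{A_\kappa}_{*,L}$. For $z\in\D$,
\begin{equation}\label{eq:ureg}
\gamma(u,z,\tfrac32)\leq\frac{M\abs{u(z)}}{L(z)},\qquad (1-\abs z^2)\abs{b'(z)}\leq\frac M{L(z)}.
\end{equation}
Consequently $L^{-M}\leq\abs u\leq L^M$, and for $\zeta,\xi\in\T$, $r,t\in[0,1)$ and $z,w\in\D$,
\begin{align}
\abs{\log W(r\zeta)-\log W(t\zeta)}&\leq(M+1)\abs{\tau(r)-\tau(t)},\label{eq:radial}\\
\abs{\log W(t\zeta)-\log W(t\xi)}&\leq2M\qquad\text{if }\abs{\zeta-\xi}\leq1-t,\label{eq:horiz}\\
\abs{u(w)}&\lesssim\abs{u(z)}e^{d(z,w)/2}.\label{eq:slow}
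\end{align}
\end{lem}

\begin{proof}
Conjugating \eqref{eq:fact} gives $u=\ov{(u/h)}\,\chi^\kappa\ov a$. By \eqref{eq:PP},
\begin{equation}\label{eq:uA}
u=T_{\ov{u/h}}A_\kappa .
\end{equation}
Since $\abs h=\abs a$ on $\T$, the first estimate in \eqref{eq:ureg} follows from \eqref{eq:proj}. The second follows from the first and \eqref{eq:der}.

Because $\tau'(t)=1/((1-t)L(t))$, integration along a radius gives $\abs{b(r\zeta)-b(t\zeta)}\leq M\abs{\tau(r)-\tau(t)}$. This proves the bounds for $\abs u$ and \eqref{eq:radial}. Integration along the shorter circular arc from $t\zeta$ to $t\xi$ gives \eqref{eq:horiz}. Lastly, $(1-\abs z^2)\abs{b'(z)}\leq\frac12$ outside a compact disk, and a hyperbolic geodesic meets that disk in a segment of bounded length. Hence $\abs{b(w)-b(z)}\leq\frac12d(z,w)+C$, which gives \eqref{eq:slow}.
\end{proof}

The passage between an integral condition and a power condition in the next lemma is of a well-known type, going back to Bari and Stechkin \cite{BaSt}.

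\begin{lem}\label{lem:power}
Let $Z\subset\T$ be finite. Then $\sup_{\zeta,r}\beta(a,Z,\zeta,r)<\infty$ if and only if \eqref{eq:power} holds, in the range stated in Theorem \ref{thm:main}, for some $\epsilon,C>0$. In that case the supremum is at most $C/\epsilon$, and $Z=Z(a)$.
\end{lem}

\begin{proof}
Fix $\zeta$. We use the variable $x=\tau(t)\in[0,\infty)$, and write $\omega(x):=W(t\zeta)$ and $x_0:=\tau(\rho_Z(\zeta))\in[0,\infty]$. Then $\abs{u(t\zeta)}\,dt/(1-t)=\omega(x)\,dx$. With $y=\tau(r)$ this gives
\[
\beta(a,Z,\zeta,r)=\frac{\Phi(y)}{\omega(y)},\qquad \Phi(y):=\Big|\int_{x_0}^y\omega(x)\,dx\Big|.
\]
So \eqref{eq:power} implies $\beta\leq C/\epsilon$.

Conversely, let $\Phi\leq B\omega$. As its argument moves away from $x_0$, the function $\log\Phi$ increases at the rate $\omega/\Phi\geq1/B$. Let $x<\infty$ lie between $y$ and $x_0$. If $\abs{x-y}\leq1$, the required estimate follows from \eqref{eq:radial}. Otherwise let $x'$ be the point between $x$ and $y$ with $\abs{x-x'}=1$. By \eqref{eq:radial},
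\[
e^{-M-1}\omega(x)\leq\Phi(x')\leq e^{-\abs{x'-y}/B}\Phi(y)\leq Be^{1/B}e^{-\abs{x-y}/B}\omega(y).
\]
This is \eqref{eq:power} with $\epsilon=1/B$.

If $\zeta\in Z$, then $x_0=\infty$ and $\omega$ decays exponentially. If $\zeta\notin Z$, then $x_0<\infty$ and $\omega$ grows exponentially. Hence $Z=Z(a)$.
\end{proof}

\section{The test functions and the function $\beta$}\label{sec:beta}

Throughout this section $\norm\cdot$ is the norm of $\BMOA_v$, and $\HD$ is the space of functions analytic in a neighbourhood of $\ov\D$. For $G\in\HD$ we have $\gamma(G,z,2)\leq\norm{G'}_\infty(1-\abs z^2)^{1/2}$. Since $v\leq L^M$, it follows that
\begin{equation}\label{eq:lip}
\norm G\lesssim\abs{G(0)}+\norm{G'}_\infty,\qquad G\in\HD.
\end{equation}

\subsection{The test functions}

The functions $(\sigma_w-w)/v(w)$ are used in \cite[Section 4]{Norrbo} to test local oscillation, while point evaluations are tested there by dilations of an analytic primitive corresponding to \eqref{eq:Norrbo}. We obtain a substitute for the latter by integrating the former along a radius.

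\begin{lem}\label{lem:test}
Let $\zeta\in\T$, and let $\theta\colon[0,1)\to\ov\D$ be measurable and vanish near $1$. Then
\[
G_{\zeta,\theta}(z):=\int_0^1\theta(t)\abs{u(t\zeta)}\frac{\ov\zeta z}{1-t\ov\zeta z}\,dt
\]
belongs to $\HD$, and $\norm{G_{\zeta,\theta}}\lesssim1$ uniformly in $\zeta$ and $\theta$.
\end{lem}

\begin{proof}
The first claim is clear, and $G_{\zeta,\theta}(0)=0$. We have
\[
\frac z{1-\ov wz}=\frac{w-\sigma_w(z)}{1-\abs w^2},\qquad
\gamma(\sigma_w,z,2)=(1-\abs{\sigma_w(z)}^2)^{1/2}\leq2e^{-d(z,w)}.
\]
Apply Minkowski's inequality and \eqref{eq:slow}, and then substitute $t=\tanh x$. Since $d(z,t\zeta)\geq\abs{x-d(0,z)}$, we get
\[
v(z)\gamma(G_{\zeta,\theta},z,2)\lesssim\int_0^1e^{-d(z,t\zeta)/2}\frac{dt}{1-t^2}
\leq\int_0^\infty e^{-\abs{x-d(0,z)}/2}\,dx\leq4. \qedhere
\]
\end{proof}

\subsection{The function $\beta$}

We first identify the range of the multiplication operator $M_u\colon F\mapsto uF$ by a condition on point evaluations.

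\begin{prop}\label{prop:range}
The operator $M_u\colon\BMOA\to\BMOA_v$ is bounded and injective, and its range is
\[
\RA:=\Big\{G\in\BMOA_v:\sup_{z\in\D}\frac{\abs{G(z)}}{W(z)}<\infty\Big\}.
\]
\end{prop}

\begin{proof}
By \eqref{eq:module}, $\ov u/u\in\SY$, so $T_{u/\ov u}$ is bounded on $\BMOA$. By \eqref{eq:PP},
\begin{equation}\label{eq:Mu}
M_u=T_{\ov u}T_{u/\ov u},
\end{equation}
and Proposition \ref{prop:iso} shows that $M_u$ is bounded. It is obviously injective. Its range lies in $\RA$, because
\begin{equation}\label{eq:growth}
\abs{u(z)F(z)}\leq W(z)\norm F_{\BMOA}.
\end{equation}

Now let $G\in\RA$ and $F:=G/u\in H^1$. For $z\in\D$ we split
\[
F-F(z)=\frac{G-G(z)}u-F(z)\,\frac{u-u(z)}u .
\]
H\"older's inequality, Lemma \ref{lem:exp} and \eqref{eq:ureg} give
\begin{align*}
\gamma(F,z,1)&\leq\norm{1/u}_{2,z}\,\gamma(G,z,2)+\abs{F(z)}\,\norm{1/u}_{3,z}\,\gamma(u,z,\tfrac32)\\
&\lesssim\norm G+\frac{\abs{G(z)}}{W(z)}.
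\end{align*}
Thus $F\in\BMOA$ by (F1).
\end{proof}

\begin{thm}[Sufficiency]\label{thm:suff}
Let $Z\subset\T$ be finite, and suppose that $B:=\sup_{\zeta,r}\beta(a,Z,\zeta,r)<\infty$. Then every $G\in\BMOA_v$ has a radial limit $G(\xi)$ at each $\xi\in Z$, and
\[
\RA=\{G\in\BMOA_v:G(\xi)=0\text{ for all }\xi\in Z\}.
\]
In particular, $\RA$ has codimension $\#Z$ in $\BMOA_v$.
\end{thm}

\begin{proof}
Let $\norm G\leq1$. By \eqref{eq:der}, $\abs{G'(z)}\leq\abs{u(z)}/(1-\abs z)$. Integrating along radii shows that the limits exist and that
\begin{equation}\label{eq:along}
\abs{G(r\zeta)-G(\rho_Z(\zeta)\zeta)}\leq BW(r\zeta),\qquad\zeta\in\T,\ 0\leq r<1.
\end{equation}
By Lemma \ref{lem:power}, \eqref{eq:power} holds. In particular $W(t\xi)\to0$ as $t\to1$ for $\xi\in Z$, so the functions in $\RA$ vanish on $Z$.

Conversely, let $G$ vanish on $Z$. We must show that $\abs{G(r\zeta)}\lesssim W(r\zeta)$. For $\zeta\in Z$ this is \eqref{eq:along}. Let $\zeta\notin Z$ and $\rho:=\rho_Z(\zeta)<1$. We claim that
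\begin{equation}\label{eq:turn}
\abs{G(\rho\zeta)}\lesssim W(\rho\zeta).
\end{equation}
If $\rho=0$, this holds because $W(0)=1$. Otherwise there is $\xi\in Z$ with $\abs{\zeta-\xi}=1-\rho$. By \eqref{eq:horiz}, $\abs u\asymp\abs{u(\rho\zeta)}$ on the shorter arc from $\rho\zeta$ to $\rho\xi$. Hence $\abs{G(\rho\zeta)-G(\rho\xi)}\lesssim\abs{u(\rho\zeta)}\leq W(\rho\zeta)$. Moreover, $\abs{G(\rho\xi)}\leq BW(\rho\xi)\lesssim W(\rho\zeta)$, and \eqref{eq:turn} follows.

By \eqref{eq:power} with $t=\rho$, we have $W(\rho\zeta)\lesssim W(r\zeta)$ for all $r$. Together with \eqref{eq:along} and \eqref{eq:turn} this gives $G\in\RA$. The evaluations at the points of $Z$ are linearly independent, since $\BMOA_v$ contains the polynomials.
\end{proof}

\begin{thm}[Necessity]\label{thm:nec}
If $\RA$ has finite codimension in $\BMOA_v$, then there is a finite set $Z\subset\T$ with $\sup_{\zeta,r}\beta(a,Z,\zeta,r)<\infty$.
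\end{thm}

\begin{proof}
An operator range of finite codimension is closed. So $M_u$ is bounded below, and \eqref{eq:growth} gives
\begin{equation}\label{eq:closed}
\abs{G(z)}\lesssim\norm G\,W(z),\qquad G\in\RA,\ z\in\D.
\end{equation}

\emph{Step 1: the set $Z$.} Having finite codimension, $\RA$ contains a nonzero polynomial. Let $q$ be one of least degree. If $q(z_0)=0$ with $z_0\notin\T$, then $q/(\chi-z_0)$ also satisfies the growth condition that defines $\RA$, contrary to minimality. Hence the zero set $Z$ of $q$, which may be empty, lies on $\T$.

The zeros are simple. Indeed, suppose that $\xi$ is a multiple zero, and let $G_r:=q/(1-r\ov\xi\chi)$ for $0<r<1$. These functions belong to $\RA$. Since $\abs{1-\ov\xi z}\leq2\abs{1-r\ov\xi z}$ on $\ov\D$, their derivatives are uniformly bounded. By \eqref{eq:lip} and \eqref{eq:closed}, $\abs{G_r}\lesssim W$ uniformly in $r$. Letting $r\to1$ gives $q/(1-\ov\xi\chi)\in\RA$, again contrary to minimality.

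\emph{Step 2: an estimate for all $G\in\HD$.} Let $\Lambda G$ be the polynomial of degree less than $\#Z$ that agrees with $G$ on $Z$, with $\Lambda G=0$ if $Z=\emptyset$. Then $G-\Lambda G$ is $q$ times a function in $\HD$, so it belongs to $\RA$. By the choice of $q$, the distance to the closed subspace $\RA$ is a norm on the polynomials of degree less than $\#Z$. All norms on this finite-dimensional space are equivalent, so
\[
\norm{\Lambda G}+\norm{(\Lambda G)'}_\infty\lesssim\dist(\Lambda G,\RA)=\dist(G,\RA)\leq\norm G .
\]
By \eqref{eq:closed},
\begin{equation}\label{eq:lagr}
\abs{G(z)-\Lambda G(z)}\lesssim\norm G\,W(z).
\end{equation}

Suppose that $Z\neq\emptyset$, and let $\xi$ be a point of $Z$ nearest to $\zeta\in\T$. It is also nearest to $r\zeta$, so the other points of $Z$ stay at a distance from $r\zeta$ that is bounded below. Therefore $\abs{r\zeta-\xi}\lesssim\abs{q(r\zeta)}\lesssim W(r\zeta)$. Since $\Lambda G(\xi)=G(\xi)$, we conclude from \eqref{eq:lagr} and the bound for $(\Lambda G)'$ that
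\begin{equation}\label{eq:two}
\abs{G(r\zeta)-G(\xi)}\lesssim\norm G\,W(r\zeta),\qquad G\in\HD.
\end{equation}

\emph{Step 3: testing.} If $Z=\emptyset$, insert the functions of Lemma \ref{lem:test} in \eqref{eq:lagr} and take the supremum over $\theta$. This gives
\[
\int_0^1\frac{r\abs{u(t\zeta)}}{1-tr}\,dt\lesssim W(r\zeta).
\]
As $1-tr\leq2(1-t)$ for $t\leq r$, the function $\beta(a,\emptyset,\zeta,r)$ is bounded for $r\geq\frac12$. For $r\leq\frac12$ it is trivially bounded.

If $Z\neq\emptyset$, do the same in \eqref{eq:two}. With $\eta:=\ov\zeta\xi$ we obtain
\begin{equation}\label{eq:kernel}
\int_0^1\abs{u(t\zeta)}\,\frac{\abs{r-\eta}}{(1-tr)\abs{1-t\eta}}\,dt\lesssim W(r\zeta).
\end{equation}
Put $x=1-t$, $y=1-r$ and $\delta=1-\rho_Z(\zeta)$, so that $\delta\leq\abs{1-\eta}\leq2\delta$. Then
\[
\abs{r-\eta}\geq\tfrac12\max\{y,\delta\},\qquad1-tr\leq x+y,\qquad\abs{1-t\eta}\leq2(x+\delta).
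\]
If $t$ lies between $r$ and $\rho_Z(\zeta)$, then $x$ lies between $y$ and $\delta$, and so $(x+y)(x+\delta)\leq4x\max\{y,\delta\}$. For these $t$ the fraction in \eqref{eq:kernel} is at least $1/(16(1-t))$. Hence $\beta(a,Z,\zeta,r)\lesssim1$.
\end{proof}

\section{Toeplitz operators on $H^1$ and $\BMOA$}\label{sec:toeplitz}

\begin{lem}\label{lem:inv}
If $a\in\SY$ and $T_{\ov a}$ is Fredholm on $\BMOA$, then $a$ is invertible in $\HC$.
\end{lem}

\begin{proof}
Write $a=f+c$ with $f\in H^\infty$ and $c\in C(\T)$. If $a$ is not invertible, (F4) gives points $w_n\to\xi\in\T$ with $a(w_n)\to0$. Let
\[
k_n(z):=\frac{1-\abs{w_n}^2}{1-\ov{w_n}z}=1-\ov{w_n}\sigma_{w_n}(z).
\]
Then $\abs{k_n}\leq2$ and $\norm{k_n}_*=\abs{w_n}$. Also $k_n\to0$ uniformly on $\ov\D$ outside any neighbourhood of $\xi$. So $(k_n)$ is bounded in $\BMOA$ and has no norm convergent subsequence. On the other hand,
\[
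T_{\ov a}k_n=\ov{(f(w_n)+c(\xi))}\,k_n+P\big(\ov{(c-c(\xi))}\,k_n\big)
\]
tends to zero in $\BMOA$ by (F2), since $f(w_n)+c(\xi)\to0$ and $\norm{(c-c(\xi))k_n}_\infty\to0$. This is impossible for an operator that is invertible modulo compact operators.
\end{proof}

\begin{prop}\label{prop:red}
Let $a\in\SY$ be invertible in $\HC$. Then $T_{\ov a}$ is Fredholm on $\BMOA$ if and only if $\RA$ has finite codimension $N$ in $\BMOA_v$, and in that case $\ind T_{\ov a}=\kappa-N$. The kernel of $T_{\ov a}$ consists of the functions $q/u$, where $q\in\RA$ is zero or a polynomial of degree less than $\kappa$.
\end{prop}

\begin{proof}
On $\BMOA$ we have
\[
T_{\ov a}=T_{\ov h}T_{\ov\chi}^{\,\kappa}T_{u/\ov u}\quad(\kappa\geq0),\qquad
T_{\ov a}=T_{\ov h}T_{u/\ov u}T_\chi^{\abs\kappa}\quad(\kappa<0).
\]
By duality, $T_{\ov h}$ is invertible, and $T_{\ov\chi}$ and $T_\chi$ are Fredholm with indices $1$ and $-1$. By \eqref{eq:Mu} and Propositions \ref{prop:iso} and \ref{prop:range}, the operator $T_{u/\ov u}$ is injective and its range has the same codimension as $\RA$. This proves the first statement. By \eqref{eq:PP}, $T_{\ov a}F=0$ if and only if $P(\chi^{-\kappa}uF)=0$, which proves the second.
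\end{proof}

\subsection{Dependence on the spectral parameter}

Let $a\in\SY$, and let $\Gamma$ be its spectrum in $\HC$. By (F4),
\[
\Gamma=\bigcap_{0<r<1}\operatorname{clos}\{a(z):r<\abs z<1\}.
\]
Thus $\Gamma$ is a nonempty compact connected set. By Lemma \ref{lem:inv} and duality, $\Gamma\subset\sigma_e(T_a)$. For $\lambda\in\C\setminus\Gamma$ let $b_\lambda$, $u_\lambda$ and $W_\lambda$ be the functions associated with $a-\lambda$, and put $b_\infty:=0$ and $u_\infty:=1$.

\begin{lem}\label{lem:lambda}
The map $\lambda\mapsto b_\lambda\in\VMOA$ is antianalytic on $(\C\cup\{\infty\})\setminus\Gamma$. If $a-\lambda_0$ satisfies condition \textup{(4)} of Theorem \ref{thm:main} with data $Z,\epsilon,C$, then $a-\lambda$ satisfies it with data $Z,\epsilon/2,C$ for all $\lambda$ near $\lambda_0$.
\end{lem}

\begin{proof}
Near $\lambda_0\in\C\setminus\Gamma$ we have $a-\lambda=(a-\lambda_0)e^{g_\lambda}$, where
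\[
g_\lambda=\log\big(1-(\lambda-\lambda_0)(a-\lambda_0)^{-1}\big)
\]
is given by a convergent power series in $\HC$. Near $\infty$ we have $a-\lambda=-\lambda e^{g_\lambda}$ with $g_\lambda=\log(1-a/\lambda)$. Lemma \ref{lem:fact} and (F2) give the first claim, and show that $\kappa(a-\lambda)$ is locally constant.

By Lemma \ref{lem:exp}, the constant $M$ of Lemma \ref{lem:reg} for the symbol $a-\lambda$ is therefore bounded near $\lambda_0$. The Schwarz lemma in the variable $\ov\lambda$ now gives
\[
(1-\abs z^2)L(z)\abs{b_\lambda'(z)-b_{\lambda_0}'(z)}\leq C_1\abs{\lambda-\lambda_0},\qquad z\in\D,
\]
for $\lambda$ near $\lambda_0$. So $\log(W_\lambda(t\zeta)/W_\lambda(r\zeta))$ differs from its value at $\lambda_0$ by at most $C_1\abs{\lambda-\lambda_0}\abs{\tau(t)-\tau(r)}$. This proves the second claim.
\end{proof}

\subsection{Continuous symbols}

If $a$ is continuous, then $\Gamma=a(\T)$, and the growth of $W_\lambda$ can be read off from $a_-$.

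\begin{lem}\label{lem:slope}
Let $a\in\SY$ be continuous and $\lambda\in\C\setminus a(\T)$. As $t\to1$,
\begin{equation}\label{eq:slope}
\frac{\log W_\lambda(r\zeta)-\log W_\lambda(t\zeta)}{\tau(r)-\tau(t)}=1-\Re\frac{s(\zeta,t,r)}{\lambda-a(\zeta)}+o(1),
\end{equation}
uniformly in $\zeta\in\T$ and $r\in(t,1)$.
\end{lem}

\begin{proof}
Since $(a-\lambda)_-=a_-$, we may assume that $\lambda=0$. Put $a_0:=\chi^{-\kappa}a$, so that $\ov{u/h}=u/\ov{a_0}$ on $\T$. Let $z=\abs z\zeta$ and $c:=u(z)/\ov{a_0(\zeta)}$. By \eqref{eq:uA} and \eqref{eq:proj}, applied with $k=u/h-\ov c$,
\[
\gamma(u-cA_\kappa,z,\tfrac32)\lesssim\frac{\norm{u/\ov{a_0}-c}_{6,z}}{L(z)}
\lesssim\frac{\gamma(u,z,6)+\abs{u(z)}\,\norm{1/a_0-1/a_0(\zeta)}_{6,z}}{L(z)}.
\]
As $\abs z\to1$, the last norm tends to zero by the uniform continuity of $1/a_0$. Moreover, by H\"older's inequality, \eqref{eq:ureg} and Lemma \ref{lem:exp},
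\[
\gamma(u,z,6)\leq\gamma(u,z,\tfrac32)^{1/7}\gamma(u,z,12)^{6/7}=o(\abs{u(z)}).
\]
Apply \eqref{eq:der} and divide by $\abs{u(z)}$ to get
\[
b'(z)=\frac{A_\kappa'(z)}{\ov{a_0(\zeta)}}+o\Big(\frac1{(1-\abs z)L(z)}\Big).
\]

Let $A:=P\ov a\in\BMOA$. The difference $A_\kappa-\chi^\kappa A$ is a Laurent polynomial, so $A_\kappa'(z)=\zeta^\kappa A'(z)+O(L(z))$ for $\abs z\geq\frac12$. Also $\ov{a_0(\zeta)}=\zeta^\kappa\ov{a(\zeta)}$. The main term above can thus be replaced by $A'(z)/\ov{a(\zeta)}$. Now integrate from $t\zeta$ to $r\zeta$ and take real parts. Since $a_-=\ov{A-A(0)}$ and $\log W=\tau+\Re b$, the result is \eqref{eq:slope}.
\end{proof}

\section{Examples}\label{sec:ex}

This section illustrates the main results and is not used in their proofs. Let
\[
\ell(z):=\log\log\frac e{1-z},
\]
with principal branches. It is well known that $\ell\in\BMOA_L$; it is the function of \cite[Lemma 3.4]{Norrbo} for the weight $L$. We have $\ell(r)=\tau(r)$ on $[0,1)$, $\Re\ell>-\frac32$ and $\abs{\ell'(z)}\lesssim1/\abs{1-z}$. The function $\Im\ell$ extends continuously to $\ov\D$, with value $0$ at the point $1$.

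Let $f$ be analytic with bounded derivative on $\{\Re w>-\frac32\}$ and real on the real axis. Put
\[
F:=f\circ\ell,\qquad a:=2\Im F=i(\ov F-F).
\]
Since $f$ is Lipschitz, $F\in\BMOA_L$ and $\abs{\Im F}\lesssim\abs{\Im\ell}$. Hence $a$ is a real continuous function in $\SY$, with $a(1)=0$ and $a_-=i\,\ov{(F-F(0))}$. The function $F$ is bounded away from the point $1$, in the sense that it is bounded outside each neighbourhood of $1$. Also $\abs{F(r\zeta)-F(t\zeta)}\lesssim1$ if $1-r<1-t\leq\abs{\zeta-1}$. So all the sets $\Er_\xi$ and $\Et_\xi$, except possibly $\Er_1$, equal $\{0\}$. The set $\Er_1$ is the closed convex hull of the limit points of
\[
i\,\frac{f(y)-f(x)}{y-x}\qquad\text{as }x\to\infty,\ y-x\to\infty.
\]

First take $f(w)=w$. Then $a(e^{i\theta})\sim\pi\operatorname{sgn}\theta/\log(1/\abs\theta)$ as $\theta\to0$, and $\Er_1=\{i\}$. By Theorem \ref{thm:cont},
\[
\sigma_e(T_a)=a(\T)\cup\{\lambda:\abs{\lambda-i/2}=1/2\}.
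\]
The index is $1$ inside the circle and $0$ at the remaining points off $\sigma_e(T_a)$. By Theorem \ref{thm:main}, the spectrum on $H^1$ is the real interval $a(\T)$ together with a closed disk, and every interior point of the disk is an eigenvalue. On $H^p$, $1<p<\infty$, the spectrum is just $a(\T)$.

Next take $f(w)=(w+2)\sin\log(w+2)$. Then $f'(x)=\sqrt2\sin(\log(x+2)+\pi/4)$ and $f''(x)\to0$, so $\Er_1=i[-\sqrt2,\sqrt2]$. The circles now fill two disks:
\[
\sigma_e(T_a)=a(\T)\cup\{\lambda:\abs{\lambda-i/\sqrt2}\leq1/\sqrt2\}\cup\{\lambda:\abs{\lambda+i/\sqrt2}\leq1/\sqrt2\}.
\]
These two examples resemble the circular arcs caused by jumps on $H^p$ \cite[Chapter 5]{BS} and Spitkovsky's horns on weighted spaces \cite{Spitkovsky}. Here, however, the symbol is continuous and the space is unweighted.

Finally, for $\mu\in\mathbb R$ consider the continuous unimodular symbol $a_\mu:=e^{2i\mu\Im\ell}$. It is a Lipschitz function of $\Im\ell$, so $a_\mu\in\SY$ by Lemma \ref{lem:proj} with $g_0$ constant. In \eqref{eq:fact} we have $\kappa=0$ and $u=e^{-\mu\ell}$. Up to a bounded error, $\log W(r\zeta)$ is a continuous piecewise linear function of $\tau(r)$. Its slope is $1-\mu$ for $r\leq\rho_{\{1\}}(\zeta)$ and $1$ afterwards. Theorem \ref{thm:main} gives three cases.
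\begin{itemize}
\item If $\mu<1$, then \eqref{eq:power} holds with $Z=\emptyset$, and $T_{a_\mu}$ is invertible on $H^1$.
\item If $\mu=1$, then $W=1$ on $[0,1)$, so \eqref{eq:power} fails and $T_{a_\mu}$ is not Fredholm. This is the phenomenon found in \cite{LZ}.
\item If $\mu>1$, then \eqref{eq:power} holds with $Z=\{1\}$, and $\ind T_{a_\mu}=1$. The operator $T_{\chi a_\mu}$ is invertible on $H^1$, although it has index $-1$ on every $H^p$ with $1<p<\infty$.
\end{itemize}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Conditions (1) and (2) are equivalent by the duality described in Section \ref{sec:prelim}. Lemma \ref{lem:power} shows that (3) and (4) are equivalent and that $Z=Z(a)$. Condition (2) implies (3) by Lemma \ref{lem:inv}, Proposition \ref{prop:red}, Theorem \ref{thm:nec} and Lemma \ref{lem:power}.

Assume (3), and let $N:=\#Z(a)$. By Theorem \ref{thm:suff} and Proposition \ref{prop:red}, $T_{\ov a}$ is Fredholm on $\BMOA$ with index $\kappa-N$. So (2) holds and $\ind T_a=N-\kappa$. By the same two results, $\ker T_{\ov a}$ is isomorphic to the space of polynomials of degree less than $\kappa$ that vanish on $Z(a)$. Therefore
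\[
\dim\coker T_a=\max\{\kappa-N,0\},\qquad\dim\ker T_a=\max\{N-\kappa,0\}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conn}]
As in Widom's proof \cite{Widom64}, we continue the factorization across a separating curve. Let $a\in\SY$, and suppose that the compact set $\sigma_e(T_a)$ is disconnected. Then there is a Jordan curve $J\subset\C\setminus\sigma_e(T_a)$ such that both components of $(\C\cup\{\infty\})\setminus J$ meet $\sigma_e(T_a)$. The connected set $\Gamma\subset\sigma_e(T_a)$ lies in one of them. Let $U$ be the other, so that $U\cup J$ is disjoint from $\Gamma$.

By Theorem \ref{thm:main} and Lemmas \ref{lem:lambda} and \ref{lem:power}, the set $Z(a-\lambda)$ is locally constant on $J$, and hence equal to a fixed finite set $Z$. By the same results and the compactness of $J$, there is $B<\infty$ such that
\begin{equation}\label{eq:onJ}
\beta(a-\lambda,Z,\zeta,r)\leq B,\qquad\zeta\in\T,\ 0\leq r<1,
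\end{equation}
for all $\lambda\in J$. Fix $\zeta$, $r$ and a compact interval $I\subset[0,1)$ lying between $r$ and $\rho_Z(\zeta)$. By Lemma \ref{lem:lambda}, the function
\[
\lambda\mapsto\frac1{L(r)}\int_I\Big|\frac{u_\lambda(t\zeta)}{u_\lambda(r\zeta)}\Big|\frac{dt}{1-t}
\]
is continuous and subharmonic on $(\C\cup\{\infty\})\setminus\Gamma$. It is at most $B$ on $J$, and therefore on $U$. Taking the supremum over $I$ gives \eqref{eq:onJ} for all $\lambda\in U\cap\C$. By Lemma \ref{lem:power} and Theorem \ref{thm:main}, $U$ does not meet $\sigma_e(T_a)$. This is a contradiction.

The index of $T_a-\lambda$ is constant on each component of $\C\setminus\sigma_e(T_a)$. By Theorem \ref{thm:main}, the spectrum is the union of $\sigma_e(T_a)$ and those components on which the index is nonzero. Each of them has a nonempty boundary contained in $\sigma_e(T_a)$, so the spectrum is connected as well.
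\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cont}]
The slopes are bounded, so $\Er_\xi$ and $\Et_\xi$ are compact, and $\Er_\xi\neq\emptyset$. Choose points $\zeta_n\to\xi$, $\zeta_n\neq\xi$, at which $a_-$ has a finite radial limit. With $t_n=1-\abs{\zeta_n-\xi}$ and $r_n$ close enough to $1$, we see that $0\in\Et_\xi$. So both sides of the asserted identity contain $a(\T)$.

Fix $\lambda\notin a(\T)$, and put
\[
\varphi_\xi(c):=1-\Re\frac c{\lambda-a(\xi)}.
\]
Then $\lambda$ lies on $O(a(\xi),c)$ if and only if $\varphi_\xi(c)=0$, and inside it if and only if $\varphi_\xi(c)<0$. For $t<r$ we abbreviate
\[
D(\zeta,t,r):=\log W_\lambda(r\zeta)-\log W_\lambda(t\zeta),\qquad\Delta:=\tau(r)-\tau(t).
\]
Along any sequence of the kind that defines $\Er_\xi$ or $\Et_\xi$, with slopes tending to $c$, Lemma \ref{lem:slope} gives
\begin{equation}\label{eq:limit}
D/\Delta\to\varphi_\xi(c).
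\end{equation}

Suppose first that $T_a-\lambda$ is Fredholm, so that $W_\lambda$ satisfies \eqref{eq:power} with $Z=Z(a-\lambda)$. Along a sequence that defines $\Et_\xi$ we eventually have $\rho_Z(\zeta_n)\leq t_n$, whether or not $\xi\in Z$. Hence $\varphi_\xi\geq\epsilon$ on $\Et_\xi$, by \eqref{eq:power} and \eqref{eq:limit}. In the same way, $\varphi_\xi\geq\epsilon$ on $\Er_\xi$ if $\xi\notin Z$, and $\varphi_\xi\leq-\epsilon$ on $\Er_\xi$ if $\xi\in Z$. So $\lambda$ lies on none of the circles, and $N(\lambda)=\#Z$. The index formula now follows from Theorem \ref{thm:main}.

Conversely, suppose that $\lambda$ lies on none of the circles, and fix $\xi\in\T$. The function $\varphi_\xi$ has no zeros on the compact convex sets $\Et_\xi$ and $\Er_\xi$, and $\varphi_\xi(0)=1$. So there are $\epsilon>0$ and a sign $\nu_\xi\in\{1,-1\}$ such that $\varphi_\xi\geq2\epsilon$ on $\Et_\xi$ and $\nu_\xi\varphi_\xi\geq2\epsilon$ on $\Er_\xi$. We claim that for some $n\in\mathbb N$ and all $t<r<1$,
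\begin{align}
D(\zeta,t,r)&\geq\epsilon\Delta-n&&\text{if }1-t\leq\abs{\zeta-\xi}\leq1/n,\label{eq:c1}\\
\nu_\xi D(\xi,t,r)&\geq\epsilon\Delta-n&&\text{if }1-t\leq1/n.\label{eq:c2}
\end{align}
If not, one of these fails for infinitely many $n$. Since $\abs D\lesssim\Delta$ by \eqref{eq:radial}, the corresponding values of $\Delta$ tend to infinity. After passing to a subsequence along which the slopes converge, \eqref{eq:limit} contradicts the choice of $\epsilon$.

By \eqref{eq:radial}, the estimate \eqref{eq:c2} extends to all $0\leq t<r<1$, with a larger constant in place of $n$. Then \eqref{eq:horiz} gives
\begin{equation}\label{eq:c3}
\nu_\xi D(\zeta,t,r)\geq\epsilon\Delta-C\qquad\text{if }t<r\leq1-\abs{\zeta-\xi}.
\end{equation}
Let $V_\xi:=\{\zeta\in\T:\abs{\zeta-\xi}<1/n\}$. If $\nu_\xi=-1$, then \eqref{eq:c1} and \eqref{eq:c3} say that \eqref{eq:power} holds for $\zeta\in V_\xi$ with $\{\xi\}$ in place of $Z$. If $\nu_\xi=1$, we split $[t,r]$ at $1-\abs{\zeta-\xi}$ and add the two estimates. This shows that \eqref{eq:power} holds for $\zeta\in V_\xi$ with $\emptyset$ in place of $Z$.

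Accordingly, $Z(a-\lambda)\cap V_\xi$ equals $\{\xi\}$ in the first case and is empty in the second. As $\T$ is compact, $Z:=Z(a-\lambda)$ is finite. Shrink each $V_\xi$ so that $\rho_Z=\rho_{\{\xi\}}$ on $V_\xi$ if $\xi\in Z$, and $\sup_{V_\xi}\rho_Z<1$ if $\xi\notin Z$. In the latter case the range $r\leq t\leq\rho_Z(\zeta)$ of \eqref{eq:power} involves only a compact subset of $\D$, where the estimate is trivial. Hence \eqref{eq:power} holds with the set $Z$ on every $V_\xi$. Finitely many of these arcs cover $\T$, so $T_a-\lambda$ is Fredholm by Theorem \ref{thm:main}.
\end{proof}

Two related questions are not settled by the arguments above.

\begin{conj}
Let $a\in\SY$ be invertible in $\HC$. Then $T_a$ has closed range on $H^1$ if and only if \eqref{eq:power} holds with $\rho_Z$ replaced by some function $\rho\colon\T\to[0,1]$.
\end{conj}

By the proof of Proposition \ref{prop:red}, the range is closed exactly when $\RA$ is closed. Finite codimension is used further in Steps 1 and 2 of the proof of Theorem \ref{thm:nec}, and a replacement for those steps is needed.

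\begin{conj}
If a block Toeplitz operator with entries in $\SY$ is Fredholm on $H^1(\C^n)$, then it is Fredholm on $H^2(\C^n)$, and the difference of the two indices is a finite sum of local contributions from points of $\T$, each between $1$ and $n$.
\end{conj}

For $n=1$ this is contained in Theorem \ref{thm:main}. For $n>1$ the weight $1/\abs u$ has to be replaced by a matrix weight.

\end{document}
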